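\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Di}{\mathbb D}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\XX}{\mathcal X}
\newcommand{\Pp}{\mathscr P}
\newcommand{\Qq}{\mathscr Q}
\newcommand{\Gg}{\mathscr G}
\newcommand{\Rea}{\operatorname{Re}}

\title{Uniformization and Universality of Frozen Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Astala, Duse, Prause and Zhong showed that the frozen boundary of a dimer model is a locally convex algebraic curve whose singularities are cusps and tacnodes. They characterized the simply connected liquid domains and realised the Jordan ones in the lozenge model.

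We classify the liquid domains of \emph{every connectivity}. The intrinsic complex structure, the pattern of tacnodes and the conformal moduli of the complementary regions can be prescribed independently, and we find the exact number of solutions. In particular, every configuration of cusps and tacnodes compatible with local convexity occurs. We then prove \emph{global universality}: every liquid domain of every dimer model, with or without gas or tacnodes, is the liquid region of the lozenge model on a natural polygon with holes. The height function may be multivalued, and an example shows that this cannot be avoided. Finally, for each model with gas we construct limit shapes with prescribed complex structure.
\end{abstract}

\subsection*{Keywords}
Dimer models, frozen boundary, gas phase, Beltrami equation, conformal modulus, Sturm--Hurwitz theorem.

\section{Introduction}

\subsection{Nontechnical overview.}

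A large random tiling of a polygon separates into frozen, liquid and gas regions. These are read off from the limit shape, which minimizes a convex functional \cite{CKP,KOS}. Astala, Duse, Prause and Zhong \cite{ADPZ} proved, for all periodic dimer models, that a completely frozen boundary is algebraic and locally convex, and that it can be singular only at cusps and tacnodes.

Their converse results concern simply connected domains. These are described by rational maps subject to a univalence condition \cite[Theorem 6.3]{ADPZ}, and the Jordan domains among them are realised by the lozenge model \cite[Theorem 1.7]{ADPZ}. A gas phase, however, makes the liquid domain multiply connected. In that case only a local form of universality was obtained.

We remove these restrictions, and we replace the univalence condition by free parameters. A liquid domain has its own complex structure, while its complement has the Euclidean one. Our main theorem says that the two can be chosen independently, and that together they determine the domain up to translation, dilation and an explicit finite ambiguity.

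\subsection{The variational problem and its complex structure.}\label{sec:setup}

We identify $\R^2$ with $\C$ and write $\langle z,w\rangle=\Rea(z\bar w)$. Let $N$ be a compact convex polygon with vertex set $\Pp$. A \emph{surface tension} is a continuous convex function $\sigma$ on $N$, piecewise affine on $\partial N$, such that
\[
\det D^2\sigma=1+\sum_{q\in\Gg}c_q\delta_q\quad\text{in }N^\circ,\qquad c_q>0.
\]
The finite set $\Gg$ consists of the gas points. The set $\Qq$ of quasifrozen points consists of the points of $\partial N\setminus\Pp$ where $\sigma|_{\partial N}$ is not differentiable. We put $\sigma=\infty$ outside $N$. For the lozenge model, $N$ is the triangle with vertices $0,1,i$, $\sigma=0$ on $\partial N$, and $\Gg=\emptyset$.

A \emph{height function} $h$ on a domain $\Omega$ is a primitive of a curl-free field $\nabla h:\Omega\to N$. As usual for tilings of regions with holes (see \cite{Ku1}), it may have periods around the holes. It is a \emph{minimizer} if
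\[
\int_\Omega\sigma(\nabla h+\nabla\phi)\ge\int_\Omega\sigma(\nabla h)
\]
for all Lipschitz functions $\phi$ vanishing on $\partial\Omega$. Thus the heights of the holes are part of the boundary data. The \emph{liquid region} of $h$ is the largest open set on which $\nabla h$ is continuous with values in $N^\circ\setminus\Gg$.

A \emph{polygonal domain} is a bounded domain whose boundary consists of finitely many disjoint simple polygons. The domain and its boundary values are \emph{natural} if each vertex can be assigned some $p\in\Pp$ as follows: the two edges at the vertex are orthogonal to the two sides of $N$ at $p$, and $dh=\langle p,dz\rangle$ along both edges.

By a \emph{liquid domain} we always mean one with frozen boundary. This is a bounded domain $\LL$ which, for some $\sigma$, carries a smooth height function with $\operatorname{div}\nabla\sigma(\nabla h)=0$ such that $\nabla h:\LL\to N^\circ\setminus\Gg$ is proper.

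A \emph{pair} $(\DD,b)$ consists of a domain $\DD$, bounded by an outer circle $C_0$ and inner circles $C_1,\dots,C_\ell$, and a proper holomorphic map $b:\DD\to\Di$. Let $d_k\ge1$ be the degree of $b$ on $C_k$, and let $d=\sum d_k$. An \emph{embedding} is a bounded injective solution of
\begin{equation}\label{teleo}
g_{\bar\zeta}=-b\,\overline{g_\zeta}\qquad\text{in }\DD
\end{equation}
under which $C_0$ corresponds to the outer boundary of $g(\DD)$. We start from the following result. Our numbering of \cite{ADPZ} refers to the arXiv version.

\begin{Thm}[{\cite[Theorems 5.1, 5.3, 6.15, 6.17, Proposition 6.12, Corollary 6.18]{ADPZ}}]\label{known}\

a) Every liquid domain is the image of an embedding, for a pair $(\DD,b)$ which is unique up to conformal equivalence.

b) For every embedding $g$, the boundary of $g(\DD)$ is, up to isolated points, the real locus of an irreducible algebraic curve. The domain $g(\DD)$ is locally strictly convex except at finitely many inward cusps and tacnodes. A cusp is the image of one simple critical point of $g|_{\partial\DD}$, and a tacnode is the image of two regular points.
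\end{Thm}

A particular model enters as follows \cite[Section 4]{ADPZ}. To $\sigma$ belong a circle domain $\Sigma$, a harmonic homeomorphism $U:\Sigma\to N^\circ\setminus\Gg$ and a proper holomorphic map $\mu:\Sigma\to\Di$. There is one inner circle of $\Sigma$ for each gas point. The degree of $\mu$ is $2$ on each inner circle and $\#(\Pp\cup\Qq)-2$ on the outer one. The solutions with frozen boundary are exactly those given by
\begin{equation}\label{slope}
\nabla h\circ g=U\circ\eta,
\end{equation}
where $\eta:\DD\to\Sigma$ is proper and holomorphic and $g$ is an embedding for $b=\mu\circ\eta$.

\subsection{Results regarding the classification of liquid domains.}

A \emph{face} of an embedding $g$ is a component of $\widehat\C\setminus\overline{g(\DD)}$. Its \emph{corners} are the cusps and tacnodes on its boundary. As we recall in Section \ref{sec:support}, the faces are Jordan domains, a bounded face has at least three corners, and the number of cusps on $g(C_k)$ is
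\begin{equation}\label{kappa}
\kappa_0=d_0-2,\qquad \kappa_k=d_k+2\quad(k\ge1).
\end{equation}
In particular $d_0\ge2$ is necessary. An embedding is \emph{marked} if the cusps on each boundary curve are numbered in cyclic order.

To describe the tacnodes, place $\kappa_k$ numbered points on each $C_k$. Draw finitely many disjoint chords in the complementary discs of $\DD$, avoiding $\infty$ and the numbered points. The chords cut the discs into regions, which we again call faces. The corners of such a face are the chords and numbered points on its boundary. We call the picture a \emph{pattern} if every face not containing $\infty$ has at least three corners. Patterns are considered up to isotopies of the discs which fix $\infty$ and the numbered points. A marked embedding has a pattern, whose chords join the two preimages of each tacnode.

The \emph{modulus} of a bounded face is the configuration of its corners on the unit circle under a Riemann map, up to automorphisms of $\Di$. For the unbounded face we use the conformal map onto $\{|w|>1\}$ which fixes $\infty$ with positive derivative, and take no quotient. For a face of a pattern, any configuration of distinct points in the correct cyclic order is allowed as a modulus.

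\begin{Thm}[Uniformization of frozen boundaries]\label{main}
Let $(\DD,b)$ be any pair with $d_0\ge2$. Choose any pattern, and any modulus for each of its faces. Then, up to the transformations $g\mapsto ag+z$ with $a>0$ and $z\in\C$, exactly
\[
d_0\,\kappa_1\cdots\kappa_\ell
\]
marked embeddings have this pattern and these moduli.
\end{Thm}

By Theorem \ref{univ} below, the image of every embedding is a liquid domain. Hence Theorems \ref{known} a) and \ref{main} together classify all liquid domains. For $\ell=0$ we obtain in particular that every Blaschke product of degree at least two occurs. We also obtain a converse to the local statement in Theorem \ref{known} b).

\begin{Cor}\label{converse}
Let $G$ be a bounded domain whose boundary consists of finitely many $C^1$ arcs, and which is locally strictly convex except at inward cusps and tacnodes. Then a homeomorphism of the plane carries $G$ and its cusps onto a liquid domain and its cusps.
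\end{Cor}

\subsection{Results regarding universality and models with gas.}

\begin{Thm}[Global universality]\label{univ}\

a) The image of every embedding is the liquid region of a lozenge minimizer with natural boundary values on a natural polygonal domain, which has one hole for each bounded face. In particular, this holds for every liquid domain of every surface tension.

b) The lozenge height function cannot always be taken single-valued. There is a surface tension with one gas point, and a minimizer on a simply connected natural polygonal domain, whose liquid domain carries no single-valued lozenge solution with frozen boundary.
\end{Thm}

For a Jordan domain there are no holes, and a) is the universality theorem of \cite{ADPZ}.

Now fix $\sigma$ and a proper holomorphic map $\eta:\DD\to\Sigma$. We call $C_k$, and the faces along $g(C_k)$, \emph{gaseous} if $\eta(C_k)$ is an inner circle of $\Sigma$, and \emph{frozen} otherwise. With gas, a solution \eqref{slope} need not extend to a minimizer across the gaseous faces. Nevertheless, the complex structure can still be prescribed.

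\begin{Thm}\label{gas}
Let $\sigma$ be any surface tension and $\eta:\DD\to\Sigma$ any proper holomorphic map such that $C_0$ is frozen and $b=\mu\circ\eta$ has $d_0\ge2$. Prescribe the moduli of the frozen faces of the pattern without chords.

a) There is an embedding $g$ without tacnodes and with these moduli, for which \eqref{slope} extends to a minimizer on a polygonal domain. Its liquid region is $g(\DD)$, and every gaseous face is a gas domain. The polygonal domain has one hole for each frozen inner circle. The boundary values are piecewise affine, and the domain and boundary values are natural if $\Qq=\emptyset$.

b) Suppose that $\eta$ is injective on each gaseous circle. Then the number of such embeddings, marked on the frozen circles and taken up to translation and dilation, is $d_0\prod\kappa_k$, where the product is over the frozen inner circles.
\end{Thm}

For example, if $\sigma$ has one gas point, then $\Sigma$ is an annulus and we may take $\eta(\zeta)=\zeta^m$ with $m\ge2$. This gives a limit shape on a simply connected polygon whose gas domain has $2m+2$ cusps. For gas domains with more than four cusps we prove existence only, and do not describe all the minimizers.

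\subsection{Relation to other work.}

Kenyon and Okounkov \cite{KO} described simply connected lozenge frozen boundaries as duals of rational curves of degree $d$ which meet every real line at least $d-2$ times. Our injectivity criterion is this property in higher genus. Similar counts of real zeros are used for the Aztec diamond, the hexagon and astroidal domains in \cite{BB,BoBo,BBG}. Explicit limit shapes on domains with a hole are found in \cite{Ku2,Er}. All these works start from particular polygons.

For $b=\zeta^d$ on the disc, the liquid domains are images of univalent polynomials \cite[Section 6.3]{ADPZ}. Those with the maximal number of tacnodes were studied by Lee and Makarov \cite{LM} and classified by Lazebnik, Makarov and Mukherjee \cite[Theorem B]{LMM1}. The latter authors create tacnodes by degenerating conformal moduli, and in \cite{LMM2} they relate a similar family of maps to a Bers slice. These results are the closest precedent for Theorem \ref{main}. They rely on the dynamics of the Schwarz reflection of a quadrature domain, which a general liquid domain does not possess. We use Sturm's oscillation theory instead. The heat flow in Section \ref{sec:sturm} is in the spirit of the contractive flows of \cite{GKL}.

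In the proof of minimality, the extension along tangent rays and the zig-zag boundary are taken from \cite[Section 9]{ADPZ}. The idea of extending the stream function into a gas domain is due to Bobenko and Bobenko \cite{BoBo}, who carried it out for the Aztec diamond and the hexagon.

\subsection{A short roadmap.}

Section \ref{sec:support} expresses injectivity through the zeros of a support function. Section \ref{sec:sturm} gives linear conditions which force enough zeros. In Section \ref{sec:moduli} we show that keeping the moduli fixed to first order is a condition of this kind, and deduce Theorem \ref{main}. Section \ref{sec:min} proves Theorems \ref{univ} and \ref{gas}.

\section{Support Functions}\label{sec:support}

Fix a pair $(\DD,b)$, and let $V$ be the real vector space of bounded solutions of \eqref{teleo}. It contains the constants $\C$. By \cite[Proposition 5.7 and Lemma 6.14]{ADPZ}, the formulas
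\[
\gamma=g+b\bar g,\qquad g=\frac{\gamma-b\bar\gamma}{1-|b|^2}
\]
identify $V$ with the space of functions $\gamma$ which are holomorphic on $\overline\DD$ and satisfy $\gamma=b\bar\gamma$ on $\partial\DD$. Each $g\in V$ is real analytic on $\overline\DD$, with boundary values $\gamma-b\gamma'/b'$.

The Schottky double of $\DD$ has genus $\ell$, and $b$ has $d$ poles on it. By Riemann's inequality, the meromorphic functions whose poles are bounded by those of $b$ form a complex space of dimension at least $d+1-\ell$. If $j$ is the reflection of the double, our functions $\gamma$ are the fixed points in this space of the antilinear involution $\gamma\mapsto b\,\overline{\gamma\circ j}$. Hence
\begin{equation}\label{RR}
\dim V\ge d+1-\ell.
\end{equation}

On $C_k$, oriented as part of $\partial\DD$, write $b=e^{2i\theta}$. Then $\theta$ is an increasing parameter with period $\pi d_k$. The \emph{support function} $s=\langle g,e^{i\theta}\rangle$ satisfies $s(\theta+\pi d_k)=(-1)^{d_k}s(\theta)$, and the boundary formula for $g$ gives
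\begin{equation}\label{support}
\gamma=2se^{i\theta},\qquad g=(s+is')e^{i\theta},\qquad \frac{dg}{d\theta}=i\rho\, e^{i\theta},\quad\text{where }\rho=s+s''.
\end{equation}

Let $z\in\C$ and $g\not\equiv z$. Write $\gamma_z$ and $s_z$ for the functions associated with $g-z$. In $\DD$, the function $\gamma_z$ vanishes exactly where $g=z$. Let $\nu(z)$ be the number of its zeros in $\DD$ and $n_k(z)$ the number of zeros of $s_z$ on $C_k$, both with multiplicity. On $\partial\DD$ we have $\gamma_z^2/b=4s_z^2\ge0$. The argument principle, with boundary zeros counted by one half, therefore gives
\begin{equation}\label{count}
2\nu(z)+\sum_k n_k(z)=d.
\end{equation}
By \eqref{support}, the preimages of $z$ on $\partial\DD$ are the multiple zeros of $s_z$. If $z\notin g(C_k)$, then $s_z+is_z'$ turns by $-\pi$ between consecutive zeros of $s_z$. So the winding number of $g(C_k)$ about $z$ is
\begin{equation}\label{wind}
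\omega_k(z)=\tfrac12\bigl(d_k-n_k(z)\bigr).
\end{equation}

Let $\EE\subset V$ be the set of embeddings, and $\EE^\circ$ the set of those without tacnodes.

\begin{Lem}\label{crit}
A non-constant $g\in V$ is an embedding if and only if $\omega_0\le1$ and $\omega_1,\dots,\omega_\ell\le0$ outside $g(\partial\DD)$. In particular, $\EE\cup\C$ is closed in $V$.
\end{Lem}

\begin{proof}
An embedding preserves orientation, so the inequalities hold. Conversely, they give $\nu=\sum\omega_k\le1$ outside the nowhere dense set $g(\partial\DD)$. By Rouch\'e's theorem $\nu\le1$ everywhere, so $g$ is injective. The outer boundary winds once about the points of $g(\DD)$, and therefore it is $g(C_0)$. Finally, the inequalities persist under uniform limits.
\end{proof}

Let $g\in\EE$ have $t$ tacnodes. The curves $g(C_k)$ are the components of $\partial g(\DD)$, so both preimages of a tacnode lie on the same circle. A loop which passes through a tacnode and otherwise lies in $g(\DD)$ separates the two horns of the complement at that point. It follows that there are $\ell+t+1$ faces and that they are Jordan domains.

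Let a face $W$ have $\kappa_W$ corners, and let the tangent line turn by $\pi d_W>0$ along its sides. The sides are concave and all interior angles are zero. By the theorem of turning tangents,
\begin{equation}\label{dW}
d_W=\kappa_W-2\ \ (W\text{ bounded}),\qquad d_W=\kappa_W+2\ \ (\infty\in W),\qquad \sum_Wd_W=d.
\end{equation}
Thus bounded faces have at least three corners. Summing over the faces along $g(C_k)$ gives \eqref{kappa}. From now on we assume $d_0\ge2$.

\section{Sturm Systems}\label{sec:sturm}

For a real function which is periodic or antiperiodic with period $L$, the \emph{modes of order $j$} are its Fourier coefficients against $\cos(j\pi x/L)$ and $\sin(j\pi x/L)$. Here $j\ge0$ is even in the periodic case and odd in the antiperiodic case. If $n\ge1$ has the same parity, there are $n-1$ modes of order below $n$. Sign changes are counted per period. We use two classical facts.
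\begin{itemize}
\item (Sturm--Hurwitz) A non-zero integrable function whose modes of order below $n$ vanish has at least $n$ sign changes. Indeed, otherwise some trigonometric polynomial of order below $n$ would have the same sign as the function.
\item (Sturm--P\'olya \cite{Pol}) The heat operators $e^{\tau\partial^2}$, $\tau>0$, do not increase the number of sign changes.
\end{itemize}

\begin{Def}
A \emph{Sturm system of order $n\ge1$} on $C_k$, where $n\equiv d_k\pmod 2$, is an $(n-1)$-dimensional space $T$ of bounded linear functionals on the continuous functions with $s(\theta+\pi d_k)=(-1)^{d_k}s(\theta)$, such that

i) $T$ annihilates $\cos\theta$ and $\sin\theta$;

ii) every non-zero analytic function annihilated by $T$ has at least $n$ sign changes.

\noindent For $n=0$ we take $T=\{0\}$. A \emph{Sturm family} $\mathbf T=(T_0,\dots,T_\ell)$ consists of systems of orders $d_0-2,d_1,\dots,d_\ell$. We write $V(\mathbf T)$ for the space of those $g\in V$ whose support function on each $C_k$ is annihilated by $T_k$.
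\end{Def}

The functions $\cos\theta$ and $\sin\theta$ have order $d_k$. So for $n\le d_k$ the modes of order below $n$ span a Sturm system. These systems form the \emph{standard family} $\mathbf T^\infty$.

\begin{Prop}\label{exist}
For every Sturm family we have $V(\mathbf T)\setminus\C\subset\EE^\circ$. The dimension of $V(\mathbf T)$ is $4$ if $d_0\ge3$, and $3$ if $d_0=2$. Moreover, $\dim V=d+1-\ell$.
\end{Prop}

\begin{proof}
Let $g\in V(\mathbf T)$ and $g\not\equiv z$. By i) and ii), $s_z$ has at least $d-2$ sign changes on $\partial\DD$. Each preimage of $z$ in $\overline\DD$ contributes at least $2$ to the left side of \eqref{count} beyond these sign changes. Hence a non-constant $g$ is injective on $\overline\DD$. It is an embedding by \eqref{wind} and Lemma \ref{crit}.

Fix $\zeta\in\DD$. The same count shows that $g\mapsto(\gamma(\zeta),\gamma'(\zeta))$ is injective on $V(\mathbf T)$, so $\dim V(\mathbf T)\le4$. If $d_0=2$, then $g\mapsto(\gamma(\zeta),s(\theta_0))$ is injective as well, for any point $\theta_0$ of $C_0$, so $\dim V(\mathbf T)\le3$. The space $V(\mathbf T)$ is defined by $d-3-\ell$ conditions if $d_0\ge3$, and by $d-2-\ell$ conditions if $d_0=2$. Comparison with \eqref{RR} gives equality throughout.
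\end{proof}

\begin{Prop}\label{heat}
Every non-constant $g\in V(\mathbf T)$ can be joined to $V(\mathbf T^\infty)\setminus\C$ by a path in $\EE^\circ$.
\end{Prop}

\begin{proof}
For a Sturm system $T$ of order $n$, put $T^\tau=\{\lambda\circ e^{\tau\partial_\theta^2}:\lambda\in T\}$. This is again a Sturm system, by the Sturm--P\'olya theorem and because $\cos\theta$ and $\sin\theta$ are eigenfunctions.

By ii), $T$ annihilates no non-zero trigonometric polynomial of order below $n$. So $T$ has a basis $(\lambda_j)$ dual to the sines and cosines $e_j$ of order below $n$. Write $e_j''=-c_je_j$. All other modes decay faster than $e_j$. Hence $e^{c_j\tau}\lambda_j\circ e^{\tau\partial_\theta^2}$ converges, as $\tau\to\infty$, to the Fourier coefficient belonging to $e_j$.

The spaces $V(\mathbf T^\tau)$, $0\le\tau\le\infty$, are therefore the kernels of a continuous family of linear maps. They have constant dimension and contain $\C$. So $g$ extends to a continuous non-constant section, and Proposition \ref{exist} applies to each of its values.
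\end{proof}

\section{Conformal Moduli of the Faces}\label{sec:moduli}

\subsection{The linear conditions attached to a face}

Let $g\in\EE$, and let $W$ be a face with $\kappa=\kappa_W$ corners. Let $\varphi$ map $\Di$ conformally onto $W$. If $\infty\in W$, let $\varphi$ instead be defined on $\{|w|>1\}$, with $\varphi(w)=cw+O(1)$ and $c>0$. Let $w_j=e^{i\alpha_j}$ be the preimages of the corners, and put
\[
\Pi(w)=\prod_{j=1}^\kappa(w-w_j),\qquad S(\alpha)=\prod_{j=1}^\kappa2\sin\frac{\alpha-\alpha_j}2 .
\]
We say that a holomorphic function is of class $H^1$ if its $L^1$ means over circles close to the unit circle are bounded.

\begin{Lem}\label{hardy}
a) The function $1/(\varphi'\Pi)$ is of class $H^1$.

b) Let $Y$ be holomorphic on the domain of $\varphi$, with $Y/\Pi$ of class $H^1$. If $\infty\in W$, assume that $Y=O(1)$ at infinity. Then the modes of $\Rea(Y/w)/S$, as a function of $\alpha=\arg w$, vanish below order $d_W$. If only $Y=O(w)$, they vanish below order $d_W-2$.
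\end{Lem}

\begin{proof}
a) The function $\arg\varphi'$ is the Poisson integral of $\beta(\alpha)-\alpha-\pi/2$, where $\beta$ is the tangent angle of $\partial W$ \cite[Theorem 3.15]{Pom}. At a corner of angle zero $\beta$ has a jump of size $\pi$, and $\arg\Pi$ has the opposite jump. So $1/(\varphi'\Pi)$, multiplied by $w^\kappa$ in the unbounded case, has an argument which is continuous up to the circle. By Zygmund's theorem \cite[Section III.2]{Ga}, such a function lies in $H^p$ for all $p<\infty$.

b) On the circle we have $Y/(wS)=\mathrm{const}\cdot e^{i(\kappa/2-1)\alpha}\,Y/\Pi$. Expand $Y/\Pi$ in powers of $w$. The frequencies which occur are at least $(\kappa-2)/2$ in the bounded case. In the unbounded case they are at most $-(\kappa+2)/2$ if $Y=O(1)$, and at most $-\kappa/2$ if $Y=O(w)$. Take real parts and use \eqref{dW}.
\end{proof}

For a bounded vector field $X$ on $\partial W$ define
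\[
u_W[X](\alpha)=\frac1{S(\alpha)}\Rea\frac{X(\varphi(w))}{w\varphi'(w)},\qquad w=e^{i\alpha}.
\]
Continue the normal $e^{i\theta}$ continuously along $\partial W$. The normal $w\varphi'/|\varphi'|$ is reversed at each corner, and $S$ changes sign there. Hence
\begin{equation}\label{weight}
u_W[X]=\pm\frac{\langle X,e^{i\theta}\rangle}{|\varphi'|\,|S|},
\end{equation}
with a fixed sign and an integrable weight. We regard any $E\in V$ as the vector field $E\circ g^{-1}$ on the sides of $W$. Lemma \ref{hardy}, applied to $Y=z/\varphi'$ with $z\in\C$ and to $Y=\varphi/\varphi'$, gives the following.
\begin{equation}\label{self}
\begin{gathered}
\text{For constant $z$, the modes of $u_W[z]$ vanish below order $d_W$.}\\
\text{Those of $u_W[g]$ vanish below order $d_W$ if $W$ is bounded, and below $d_W-2$ otherwise.}
\end{gathered}
\end{equation}

\begin{Cor}\label{connected}
The set $\EE^\circ$ is path connected if $d_0\ge3$, and has two path components if $d_0=2$.
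\end{Cor}

\begin{proof}
Let $g\in\EE^\circ$. By \eqref{weight}, \eqref{self} and the Sturm--Hurwitz theorem, the modes listed for $u_W[g]$ in \eqref{self} define a Sturm family $\mathbf T$ with $g\in V(\mathbf T)$. By Proposition \ref{heat}, $g$ is joined to $V(\mathbf T^\infty)\setminus\C$. This set is connected if $d_0\ge3$. If $d_0=2$ it has two components, and the sign of $\rho$ on $C_0$ separates them in $\EE^\circ$.
\end{proof}

For each tacnode $g(a_j)=g(a_j')$, $1\le j\le t$, let $e^{i\theta_j}$ be the outer normal of $g(\DD)$ at $a_j$, and put
\[
\delta_j(E)=\langle E(a_j')-E(a_j),e^{i\theta_j}\rangle,\qquad E\in V.
\]

\begin{Lem}\label{rigid}
Let $E\in V$. Suppose that all $\delta_j(E)$ vanish, and that for every face $W$ the modes of $u_W[E]$ vanish below order $d_W$. Then $E$ is constant. Moreover, these linear conditions on $E$ are independent.
\end{Lem}

\begin{proof}
The constants satisfy the conditions, by \eqref{self}. If $E$ is not constant, then $E(\DD)$ is open. So we can choose $z\in E(\DD)$ such that the normal component of $E-z$ is non-zero at all corners. Since $\delta_j(E)=0$, this component is continuous along each $\partial W$. By \eqref{weight} and the Sturm--Hurwitz theorem, it has at least $d_W$ zeros on the open sides of $W$. Thus the support function of $E-z$ has at least $\sum d_W=d$ zeros. This contradicts \eqref{count}, because $z\in E(\DD)$.

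The number of conditions is $t+\sum_W(d_W-1)=d-\ell-1=\dim V-2$. Hence they are independent.
\end{proof}

\subsection{Local structure of the space of embeddings}

\begin{Lem}\label{local}
Near $g\in\EE$ there are smooth functions $\Delta_1,\dots,\Delta_t$ on $V$, with independent differentials $\delta_1,\dots,\delta_t$ at $g$, such that locally
\[
\EE=\{\text{all }\Delta_j\ge0\},\qquad \EE^\circ=\{\text{all }\Delta_j>0\}.
\]
The nearby embeddings with the pattern of $g$ form the manifold $\{\text{all }\Delta_j=0\}$. For $\tilde g$ in this manifold there are compactly supported diffeomorphisms $\psi_{\tilde g}$ of the plane, depending smoothly on $\tilde g$, with $\psi_g=\mathrm{id}$ and $\psi_{\tilde g}(g(\DD))=\tilde g(\DD)$.
\end{Lem}

\begin{proof}
The zeros of $\rho$ are simple, so they move smoothly with $\tilde g$. By \eqref{support}, in Euclidean coordinates adapted to a cusp the curve has a parametrization $x=\xi^2$, $y=\xi^3A(\xi^2)+B(\xi^2)$, with $A,B$ analytic and $A(0)\neq0$. Replacing $y$ by $(y-B(x))/A(x)$ brings it to the form $y^2=x^3$, smoothly in $\tilde g$. Away from the cusps $g|_{\partial\DD}$ is an immersion. So for $\tilde g$ near $g$, double points of $\tilde g|_{\partial\DD}$ can occur only near the tacnodes of $g$.

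Parametrize $\partial\DD$ near $a_j$ and $a_j'$ by the same normal angle $\theta$, and put
\[
\Delta_j(\tilde g)=\max_{\theta\text{ near }\theta_j}\bigl\langle\tilde g(a_j'(\theta))-\tilde g(a_j(\theta)),e^{i\theta}\bigr\rangle .
\]
At $\tilde g=g$ the maximum is attained at $\theta_j$, where the second derivative is $-|\rho(a_j)|-|\rho(a_j')|<0$. So $\Delta_j$ is smooth, with differential $\delta_j$. The differentials are independent by Lemma \ref{rigid}. The two convex arcs are disjoint, touch or cross according as $\Delta_j$ is positive, zero or negative.

If they cross, the winding number in the overlap violates Lemma \ref{crit}. If all $\Delta_j>0$, the curves $\tilde g(C_k)$ are Jordan curves with the correct orientations, so $\tilde g\in\EE^\circ$ by the same lemma. The case $\Delta_j\ge0$ follows since $\EE\cup\C$ is closed.

If $\Delta_j=0$, the two arcs are graphs whose difference has a zero of order exactly two. They therefore have the normal form $y(y-x^2)=0$, smoothly in $\tilde g$. At regular points the normal form is $y=0$. Each normal form gives, for every tangent direction of the manifold, a local vector field which follows the moving curve. We patch these fields by a partition of unity and integrate them along the rays of a chart centred at $g$. This gives $\psi_{\tilde g}$.
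\end{proof}

Let $\FF$ be the space of marked embeddings modulo translations and positive dilations, and let $\FF^\circ$ be its part without tacnodes. By Lemma \ref{crit}, $\FF$ is a finite covering of a closed subset of the unit sphere of $V/\C$. Hence $\FF$ is compact. By Lemma \ref{local}, $\FF^\circ$ is open and dense. For a pattern $\mathsf P$, let $\FF_{\mathsf P}\subset\FF$ consist of the embeddings with this pattern, and let $M_{\mathsf P}$ be the space of all assignments of moduli to its faces.

\begin{Prop}\label{immersion}
The moduli map $m:\FF_{\mathsf P}\to M_{\mathsf P}$ is a local diffeomorphism.
\end{Prop}

\begin{proof}
By Lemma \ref{local}, $\dim\FF_{\mathsf P}=d-\ell-t-2$. By \eqref{dW}, $\dim M_{\mathsf P}=\sum_W(d_W-1)-1$, which is the same number.

Let $g_\tau$ be a curve of embeddings with pattern $\mathsf P$, with $g_0=g$ and velocity $E$. Then $\delta_j(E)=0$. Put $\psi_\tau=\psi_{g_\tau}$ and $X=\partial_\tau\psi_\tau|_{\tau=0}$. On the sides of each face $X-E$ is tangential, so $u_W[X]=u_W[E]$.

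Let $\varphi_\tau$ be the Riemann map onto $\psi_\tau(W)$, and consider the quasiconformal self-map
\[
\chi_\tau=\varphi_\tau^{-1}\circ\psi_\tau\circ\varphi
\]
of the disc or of its exterior. In the bounded case we normalize $\varphi_\tau$ so that $\chi_\tau$ fixes three of the points $w_j$. In the unbounded case $\chi_\tau$ is conformal near $\infty$, with positive derivative there. The Beltrami coefficient of $\chi_\tau$ is that of $\psi_\tau\circ\varphi$, and it depends smoothly on the embedding in $L^\infty$. We apply the Ahlfors--Bers theorem \cite{AB}, after reflection in the circle. It shows that the points $\chi_\tau(w_j)$, and thus the moduli, depend smoothly on the embedding. It also shows that $\dot\chi=\partial_\tau\chi_\tau|_{\tau=0}$ is H\"older continuous up to the circle, is tangent to it, and satisfies
\[
\bar\partial\dot\chi=(X_{\bar z}\circ\varphi)\,\overline{\varphi'}/\varphi'.
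\]
Therefore $Y=X\circ\varphi/\varphi'-\dot\chi$ is holomorphic, and $\Rea(Y/w)/S=u_W[E]$.

Now suppose that all moduli are stationary, so that $\dot\chi(w_j)=0$ for all $j$. By the H\"older continuity and Lemma \ref{hardy} a), $Y/\Pi$ is of class $H^1$. For bounded $W$, Lemma \ref{hardy} b) shows that the modes of $u_W[E]$ vanish below order $d_W$. For the unbounded face, $Y=aw+O(1)$ with $a$ real. Then $Y-a\varphi/\varphi'=O(1)$, so the modes of $u_W[E-ag]$ vanish below order $d_W$.

By \eqref{self}, $E-ag$ satisfies all the conditions of Lemma \ref{rigid}. Hence $E\in\R g+\C$, and the differential of $m$ is injective.
\end{proof}

\subsection{Degeneration of the moduli}

Let $M$ be the moduli space of the pattern without chords. In this subsection a \emph{side} is an arc of $C_k$ between consecutive cusps.

For $k\ge1$, map the face onto a half-plane, sending the first cusp to $\infty$. Its modulus consists of the lengths of the $\kappa_k-2$ bounded sides, up to a common factor. For $k=0$ and $\kappa_0\ge1$, the modulus consists of the lengths of the sides on the unit circle and the position of the first cusp. So $M$ is a cell if $d_0=2$, and the product of a circle and a cell if $d_0\ge3$.

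Let $\mathsf P$ be a pattern with $t$ chords. In each complementary disc the faces form a tree. We root it at the face containing the \emph{base point}, which is $\infty$ for $k=0$ and the first cusp for $k\ge1$. The \emph{parent corner} of a bounded face is the chord leading towards the root or, for a root, the first cusp. We say that a bounded side is \emph{owned} by the face nearest to the root among those which meet it.

A bounded face $W$ owns one side between each two consecutive corners other than its parent corner. So the ratios of the lengths owned by $W$ define a modulus for $W$, with the parent corner at $\infty$. The unbounded face owns one side between each two consecutive corners. We rescale these lengths to total $2\pi$, and give the corner at or behind which the first cusp lies the position of that cusp. This defines a modulus for the unbounded face. Finally, for a face $W$ which is not a root, let $\varepsilon_W$ be the total length owned by $W$ divided by the total length owned by its parent. We obtain coordinates
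\[
M\cong M_{\mathsf P}\times(0,\infty)^t .
\]
We say that a sequence in $M$ \emph{tends to} $x\in M_{\mathsf P}$ if these coordinates tend to $(x,0)$.

Such a sequence determines $\mathsf P$, and hence $x$. Indeed, consider a string of consecutive sides whose total length is negligible compared with each of its two neighbouring sides. For $k\ge1$ exclude the string of all bounded sides. The sides lying wholly behind a chord form such a string. Conversely, given such a string, let $W$ be the face nearest to the root which owns a side of it. Neither neighbour can be owned by $W$ or by a descendant of $W$. So the string consists of all the sides behind the parent chord of $W$.

\begin{Lem}\label{degenerate}
If $g_n\in\FF^\circ$ converge to $g\in\FF_{\mathsf P}$, then $m(g_n)$ tends to $m(g)$.
\end{Lem}

\begin{proof}
Choose representatives which converge in $V$. Let $W$ be a face of $g$, and fix $z_W\in W$, with $z_W=\infty$ if $W$ is unbounded. Let $W_n$ be the face of $g_n$ containing $z_W$. Then $W_n\to W$ in the sense of Carath\'eodory. So the inverse Riemann maps $f_n$, normalized at $z_W$, converge locally uniformly to the inverse Riemann map $f$ of $W$.

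Let $c$ be a corner of $W$, and let $r>0$ be small. For large $n$, an arc of the circle $|z-c|=r$ is a crosscut of $W_n$ which separates from $z_W$ all the cusps lying at or behind $c$. If $c$ is the parent corner, it also separates the base point from $z_W$. By Beurling's estimate, the image under $f_n$ of the part cut off has diameter $O(\sqrt r)$, uniformly in $n$. Letting $n\to\infty$ and then $r\to0$, we see that the images of all these points tend to $f(c)$.

For the unbounded face this is the required convergence. Let $W$ be bounded, with parent corner $c_0$. Up to a common factor, our side lengths are the integrals of $|w-p_n|^{-2}|dw|$ over the $f_n$-images of the sides, where $p_n$ is the image of the base point. Since $p_n\to f(c_0)$, the ratios of the lengths owned by $W$ tend to the modulus of $W$. In both cases the sides behind any chord leading away from the root become negligible. Hence $\varepsilon_{W'}\to0$ for every child $W'$ of $W$.
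\end{proof}

\subsection{Proof of Theorem \ref{main}.}

\emph{Step 1: the pattern without chords.} The map $m:\FF^\circ\to M$ is a local diffeomorphism by Proposition \ref{immersion}. It is proper by Lemma \ref{degenerate} and the compactness of $\FF$. Its domain is non-empty by Proposition \ref{exist}. So it is a covering with a finite number $n\ge1$ of sheets.

\smallskip
\emph{Step 2: every $x\in M_{\mathsf P}$ has $n$ preimages.} Let $Z\subset\FF_{\mathsf P}$ be the set of preimages. By Lemma \ref{degenerate} and the uniqueness of limits, $Z$ is exactly the set of limit points of sequences in $\FF^\circ$ whose moduli tend to $x$. So $Z$ is compact. It is discrete by Lemma \ref{local} and Proposition \ref{immersion}, and hence finite.

Let $O\subset M$ be the product of a small ball about $x$ with $(0,\varepsilon)^t$. Then $m^{-1}(O)$ consists of $n$ connected sheets. By Lemma \ref{local}, each $g\in Z$ has arbitrarily small neighbourhoods whose intersection with $\FF^\circ$ is non-empty and connected. By Lemma \ref{degenerate}, a small such intersection lies over $O$. So $g$ lies in the closure of exactly one sheet.

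By compactness, the closure of each sheet meets $Z$. If $O$ is small, the sheets lie in a small neighbourhood of $Z$, so the closure of a sheet contains only one point of $Z$. Thus $\#Z=n$.

\smallskip
\emph{Step 3: the value of $n$.} Let $\XX$ be $\EE^\circ$ modulo translations and dilations. It is a manifold, and it is finitely covered by $\FF^\circ$. By Step 1 its components are aspherical. Their fundamental groups are therefore torsion-free.

Let $d_0=2$. Then $M$ is a cell, and $n$ is the number of components of $\FF^\circ$. The two components of $\XX$ from Corollary \ref{connected} have finite, hence trivial, fundamental groups. Each embedding has $\kappa_1\cdots\kappa_\ell$ markings. So $n=2\kappa_1\cdots\kappa_\ell$.

Let $d_0\ge3$, so that $\XX$ is connected. Let $A\in\R/2\pi\Z$ be the sum of the angles $\alpha_j$ of the unbounded face. This function is defined on both $M$ and $\XX$. It maps $\pi_1(M)$ isomorphically onto $\kappa_0\Z$. We claim that it maps $\pi_1(\XX)$ isomorphically onto $d_0\Z$. By Step 1 the induced homomorphism is injective on a subgroup of finite index. So its kernel is finite, and hence trivial. It remains to find the image.

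Let $\vartheta_j$ be the zeros of $\rho$ on $C_0$. The boundary values of $\arg\varphi'$ have mean zero. Up to a constant they equal $\theta(\alpha)-\alpha$, with a jump of $-\pi$ at each corner, so they depend continuously on the embedding. Their right limit at $\alpha_j$ is congruent to $\vartheta_j-\alpha_j$ modulo $\pi$. The sum of these limits is a single-valued continuous function on $\XX$. Hence $\sum\alpha_j$ and $\sum\vartheta_j$ change by the same amount along any loop.

A loop shifts the increasing sequence of zeros of $\rho$ on $\R$ by some number $\mathsf k$ of places. Then $\sum\vartheta_j$ changes by $\mathsf k\pi d_0$. The number $\mathsf k$ is even, since the sign of $\rho'$ at a moving zero stays constant.

The value $\mathsf k=\pm2$ is attained on the loop $g_1\cos\tau+g_2\sin\tau$, $0\le\tau\le2\pi$, where $g_1,g_2$ span $V(\mathbf T^\infty)/\C$. Indeed, every non-trivial combination of $\rho_1$ and $\rho_2$ has only simple zeros, so their Wronskian never vanishes. Thus $\arg(\rho_1+i\rho_2)$ is strictly monotone, and the zeros at time $\tau$ are the points where it equals $\tau+\pi/2$ modulo $\pi$. This proves the claim.

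Suppose a component of $\FF^\circ$ covers $M$ with $n_i$ sheets and $\XX$ with $K_i$ sheets. The image of its fundamental group under $A$ is $n_i\kappa_0\Z=K_id_0\Z$. Since $\sum K_i=\kappa_0\kappa_1\cdots\kappa_\ell$, we obtain $n=\sum n_i=d_0\kappa_1\cdots\kappa_\ell$. \hfill$\Box$

\subsection{Proof of Corollary \ref{converse}.}

The count \eqref{dW} applies to $G$. So $G$ defines a pattern, and each inner boundary curve has at least three cusps. Define the degrees $d_k$ by \eqref{kappa}, and take any circle domain $\DD$ with the connectivity of $G$.

By the Bieberbach--Grunsky theorem (see \cite{BK}), for any choice of one point on each $C_k$ there is a proper holomorphic map of $\DD$ onto the right half-plane with poles exactly at these points. Sums of such maps have any prescribed positive degrees on the circles. So a suitable pair $(\DD,b)$ exists, and Theorem \ref{main} gives an embedding with the pattern of $G$. Both configurations arise from the same picture by collapsing its chords, and so they are homeomorphic. The image of the embedding is a liquid domain by \eqref{slope} for the lozenge model, where $\mu$ is conformal. \hfill$\Box$

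\section{Minimality}\label{sec:min}

Fix $\sigma$ and $\eta$, and put $b=\mu\circ\eta$ and $\Phi=\nabla\sigma\circ U$. We use the following facts from \cite[Theorem 3.2, Section 4.2, Propositions 4.18 and 4.20]{ADPZ}. The function $U-\Phi$ is holomorphic on $\Sigma$, the function $\overline{U+\Phi}$ is conformal, and $\mu$ is the quotient of their derivatives. On the inner circle belonging to $q\in\Gg$ we have $U=q$. The outer circle is divided into arcs on which $U$ takes the values $p\in\Pp\cup\Qq$ in cyclic order. On each of these arcs and circles, $\Phi$ parametrizes the boundary of the corresponding subdifferential of $\sigma$, which is a convex analytic curve.

Since $dU=0$ along these arcs and circles, we have $d\Phi=-\mu\,d\bar\Phi$ there. Pulling back to $\partial\DD$ gives
\begin{equation}\label{Phi}
\frac{d\Phi}{d\theta}=i\,r(\theta)\,e^{i\theta},\qquad r\text{ real and non-zero}.
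\end{equation}

We call the boundary points where $U$ jumps \emph{turning points}. Suppose that $U$ jumps from $p$ to $p'$ at $\zeta_0$. Since $U-\Phi$ is holomorphic, near $\zeta_0$ the function $\Phi$ is the sum of $\pm\frac i\pi(p'-p)\log|\zeta-\zeta_0|$ and a smooth function. Comparing with \eqref{Phi}, we see that at a turning point
\begin{equation}\label{turn}
p'-p\ \text{ is parallel to }\ e^{i\theta},\qquad\text{and}\qquad\langle\Phi,e^{i\theta}\rangle\ \text{ is continuous}.
\end{equation}

Given an embedding $g$, we transport $U$ and $\Phi$ to $\LL=g(\DD)$ by $\eta\circ g^{-1}$ and keep their names. Then $U=\nabla h$ is curl-free and $\Phi$ is divergence-free. Also $\Phi\in L^2(\LL)$, because $g$ has bounded Jacobian. We shall extend both fields beyond $\LL$, keeping these properties and the inclusion $\Phi\in\partial\sigma(U)$.

\subsection{Extension to a gaseous face}

Let $C_k$ be gaseous, with gas point $q$. Since $\mu$ has degree two on the inner circles of $\Sigma$, the functions $\Phi$ and $r$ have period $2\pi$ in $\theta$. Let $T_k^\sigma$ be spanned by the functionals which assign to $s$ the modes of $rs$ of order below $d_k$.

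By \eqref{Phi}, the functions $r\cos\theta$ and $r\sin\theta$ have mean zero. They have period $2\pi$, so the orders of their non-zero modes are multiples of $d_k$. Hence $T_k^\sigma$ is a Sturm system of order $d_k$.

\begin{Lem}\label{gaslemma}
Let $g\in\EE$ have its support function on $C_k$ annihilated by $T_k^\sigma$. Then $g(C_k)$ has no tacnode. Moreover, $\Phi$ extends to the face $W$ which it bounds, with values in $\partial\sigma(q)$, so that it is divergence-free in $W$ and across the open sides of $W$.
\end{Lem}

\begin{proof}
Let $z$ lie on $g(C_k)$ or in a face along it. Then $\nu(z)=0$ and $\omega_0(z)=1$, while $\omega_j(z)=0$ for $j\neq0,k$. By \eqref{count} and \eqref{wind}, $n_k(z)=d_k+2$. Since $s_z$ has at least $d_k$ sign changes, it has at most one multiple zero. So there is no tacnode.

Let $F(\cdot\,;z)$ be the primitive of $rs_z$ with mean zero. It is periodic, and its modes vanish below order $d_k$. So it has at least $d_k$ sign changes. It is affine in $z$, and \eqref{Phi} gives
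\[
\nabla_zF(\theta;z)=i\bigl(\Phi(\theta)-\Phi_*\bigr),
\]
where $\Phi_*\in\partial\sigma(q)$ is the mean of $\Phi$ on $C_k$.

For $z\in W$, the function $F(\cdot\,;z)$ has exactly $d_k+2$ critical points, all non-degenerate. Put
\[
v(z)=\sum_{\text{local minima}}\max(F,0)+\sum_{\text{local maxima}}\min(F,0).
\]
This function is locally Lipschitz in $W$. Each interval between consecutive sign changes of $F$ contains a critical point, and each positive local minimum or negative local maximum forces two more. So at most one term of the sum is non-zero. Consequently $\Phi_*-i\nabla v$ equals, almost everywhere, either $\Phi_*$ or some $\Phi(\theta)$. It is therefore a divergence-free field with values in $\partial\sigma(q)$, and we take it as the extension.

Now let $z\in W$ tend to a point $z_0=g(\theta_0)$ which is not a cusp. A local maximum and a local minimum merge at $\theta_0$. The remaining $d_k$ critical points are the only extrema of $F(\cdot\,;z_0)$. By the count of sign changes they are positive maxima and negative minima, so they contribute nothing to $v$. The merging pair contributes $F(\theta_0;z_0)$ in the limit.

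Thus $v$ has the boundary values $F(\theta;g(\theta))$. Since $\partial_\theta F(\theta;z)=0$ at $z=g(\theta)$, their derivative is $\langle i(\Phi-\Phi_*),dg/d\theta\rangle$. On the liquid side, a local primitive of the field $i(\Phi-\Phi_*)$ has the same tangential derivative. After adding a constant, it joins with $v$ to form a Lipschitz function. Hence the divergence vanishes across the side.
\end{proof}

\subsection{Construction of the polygon}

\begin{Prop}\label{polygon}
Let $C_0$ be frozen and let $g\in\EE$. Suppose that $\eta(a)=\eta(a')$ whenever $g(a)=g(a')$, and that $T_k^\sigma$ annihilates the support function on every gaseous circle. Then \eqref{slope} extends to a minimizer with liquid region $\LL=g(\DD)$ on a polygonal domain $\Omega$. This domain contains the gaseous faces as gas domains, and has one boundary polygon in the closure of each frozen face. The boundary values are piecewise affine. If $\Qq=\emptyset$, then $\Omega$ and the boundary values can be taken natural.
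\end{Prop}

\begin{proof}
On a gaseous face put $U=q$ and use Lemma \ref{gaslemma}. Let $W$ be a frozen face. By assumption $\eta\circ g^{-1}$ is continuous along $\partial W$, so \eqref{Phi} and \eqref{turn} apply along $\partial W$, including at its corners.

\smallskip
\emph{Local extension.} Let $z_0\in\partial W$. Take a short arc of $\partial W$ about $z_0$ which contains no corner or turning point other than possibly $z_0$. From each point of the arc draw a tangent ray. If $z_0$ is not a corner, let all rays point forwards along the arc. If it is a corner, let them point away from $z_0$, and let the ray at $z_0$ point into $W$. By strict convexity, $z_0$ has a neighbourhood $B$ such that the rays cover $B\cap W$ exactly once.

Extend $U$ and $\Phi$ to be constant on each ray. Then $\Phi\in\partial\sigma(U)$. The normal angle $\theta(z)$ of the ray through $z$ has gradient parallel to $e^{i\theta}$. So, away from the ray at $z_0$, \eqref{Phi} gives
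\[
\operatorname{div}\Phi=\langle d\Phi/d\theta,\nabla\theta\rangle=0.
\]
The parametrization $(\theta,\lambda)\mapsto g(\theta)+i\lambda e^{i\theta}$ of the rays has locally bounded Jacobian, so $\Phi\in L^2(B\cap W)$.

Both fields are continuous across $\partial W$ away from $z_0$. If $z_0$ is not a turning point, they are also continuous across the ray at $z_0$. If it is, then by \eqref{turn} the jump of $U$ is normal to this ray, and the normal components of $\Phi$ on nearby rays have the same limit from both sides. So in either case no curl or divergence is concentrated on the ray.

\smallskip
\emph{The boundary.} Choose finitely many \emph{cut points} on $\partial W$, so that each closed arc between consecutive ones lies in one of the neighbourhoods $B$. In doing so avoid the corners, and the finitely many points where the tangent is orthogonal to a side of $N$. The latter include the turning points.

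Join consecutive cut points by a simple polygonal path through $B\cap W$. The path and the arc bound a \emph{cap}. Take the paths so close to the arcs that each cap lies in its $B$, and that the closures of different caps meet only at cut points. On each cap use the extension defined in its $B$. Let $\Omega$ be the interior of the union of $\overline\LL$, the closed caps and the gaseous faces. The cut points lie on $\partial\Omega$, so no matching between different caps is needed.

Suppose that $\Qq=\emptyset$. On a cap $U$ takes either one value $p\in\Pp$, or two adjacent values $p,p'$ separated by a ray orthogonal to $p'-p$. Where $U=p$, choose the path to be a staircase whose steps are alternately orthogonal to the two sides of $N$ at $p$. Pass from $p$ to $p'$ by one step along the separating ray. At a cut point, exactly two of the four admissible half-lines enter $W$, and the two paths meeting there use one each. Then every vertex is natural.

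\smallskip
\emph{Minimality.} Outside a finite subset of $\Omega$ we have $\operatorname{curl}U=0$ and $\operatorname{div}\Phi=0$. Both fields lie in $L^2$ and points have zero capacity, so the equations hold in all of $\Omega$. Thus $U=\nabla h$ for a height function $h$, whose liquid region is $\LL$. For a Lipschitz function $\phi$ vanishing on $\partial\Omega$, the inclusion $\Phi\in\partial\sigma(\nabla h)$ gives
\[
\int_\Omega\bigl(\sigma(\nabla h+\nabla\phi)-\sigma(\nabla h)\bigr)\ \ge\ \int_\Omega\langle\Phi,\nabla\phi\rangle=0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{gas}.}

Let $V'\subset V$ be the subspace defined by the systems $T_k^\sigma$ on all gaseous circles. We apply Section \ref{sec:moduli} to $V'$, marking only the frozen circles and recording only the moduli of the frozen faces. There are three changes.
\begin{itemize}
\item By Lemma \ref{gaslemma}, embeddings in $V'$ have tacnodes only on frozen circles. So the moduli map is still proper.
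\item In Lemma \ref{rigid}, replace the conditions on a gaseous face by $T_k^\sigma$. This system also has $d_k-1$ conditions, annihilates the support functions of constants, and forces $d_k$ zeros. So the lemma holds unchanged. The codimension of $V'$ is then $\sum(d_k-1)$, summed over the gaseous circles, which is the number of moduli omitted. Lemma \ref{local} and Proposition \ref{immersion} follow as before.
\item In the standard family use $T_k^\sigma$ on the gaseous circles, and in Proposition \ref{heat} apply the heat flow on the frozen circles only.
\end{itemize}
The proof of Theorem \ref{main} now shows that exactly $d_0\prod\kappa_k$ marked embeddings in $V'$ have the prescribed moduli, up to translation and dilation. Here the product is over the frozen inner circles. Proposition \ref{polygon} applies to each of them. This proves a).

For b) we must show that every embedding which extends as in a) lies in $V'$. On a gaseous circle we now have $d_k=2$, so $T_k^\sigma$ is the single condition $\int rs\,d\theta=0$. By \eqref{Phi} and integration by parts, this integral is, up to sign, the flux of $\Phi$ through $g(C_k)$. Let $\phi$ be smooth, equal to $1$ near the closure of the gaseous face and to $0$ outside a slightly larger set. Then $\nabla\phi$ has compact support in $\LL$. So $h+\varepsilon\phi$ is a competitor for small $\varepsilon$ of either sign. The first variation $\int\langle\Phi,\nabla\phi\rangle$ must vanish, and up to sign it equals the flux. \hfill$\Box$

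\subsection{Proof of Theorem \ref{univ}.}

a) For the lozenge model $\mu$ is conformal, so we may take $\eta=\mu^{-1}\circ b$. All circles are frozen. The two preimages of a tacnode have the same tangent line, and hence the same value of $b=e^{2i\theta}$. So Proposition \ref{polygon} applies to every embedding. The last assertion follows from Theorem \ref{known} a).

b) Let $N$ be a pentagon, with one gas point and $\Qq=\emptyset$. Apply Theorem \ref{gas} with $\DD=\Sigma$ and $\eta=\mathrm{id}$, so that $d_0=3$ and $d_1=2$. We obtain a minimizer on a simply connected natural polygonal domain. The outer boundary of its liquid domain $\LL$ has exactly one cusp. For $\xi\neq0$, let $z,z'$ be the two points of the inner boundary at which the normal is parallel to $\xi$, and put
\[
R(\xi)=\langle z+z',\xi\rangle,\qquad R(0)=0.
\]
Then $R(\lambda\xi)=\lambda R(\xi)$ for all real $\lambda$.

We claim that $R$ is not linear. If $R(\xi)=2\langle z_0,\xi\rangle$, then $s_{z_0}(\theta+\pi)=s_{z_0}(\theta)$ on $C_1$. By \eqref{support}, the inner boundary is then centrally symmetric about $z_0$. The algebraic curve in Theorem \ref{known} b) is irreducible, so all of $\partial\LL$ is symmetric. This is impossible, because the outer boundary has a single cusp.

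Hence there are non-collinear vectors with $\xi_1+\xi_2+\xi_3=0$ and $\sum R(\xi_j)\ne0$. A linear change of variables $z\mapsto Az$ replaces $\sigma(p)$ by the surface tension $|\det A|^{-1}\sigma(A^{T}p)$, and $R(\xi)$ by $R(A^T\xi)$. It preserves minimizers and naturality. So we may assume that the $\xi_j$ are the side vectors of the lozenge triangle.

By the uniqueness in Theorem \ref{known} a), any lozenge solution $h$ on $\LL$ with frozen boundary is given by \eqref{slope} for a pair with $d_1=2$. Along the inner boundary $\nabla h$ is piecewise constant and runs twice around the triangle. By \eqref{turn}, it jumps by $\pm\xi_j$ at the two points where the normal is parallel to $\xi_j$, with the same sign for all $j$. Summation by parts shows that the period of $h$ around the hole is $\mp\sum R(\xi_j)\neq0$. \hfill$\Box$

\end{document}
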